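\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem*{sandwichability}{Sandwichability}
\newtheorem*{deficit}{Deficit}
\newtheorem*{optimizer}{Entropic Optimizer}
\newtheorem*{thickness}{Thickness}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\KL{\mathrm{KL}}
\def\kl{\mathrm{kl}}
\def\Id{\mathrm{Id}}
\def\tr{\mathrm{tr}}

\begin{document}

\title{Product Measure Approximation under Arbitrary Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly random member of a set $S$ of graphs is hard to study because its edges are dependent. Achlioptas and Siminelakis proposed to trap it between two graphs with independent edges, when $S$ is convex and invariant under all permutations within each of $k$ classes of edges. We ask: \emph{how much symmetry does such an approximation require?} We prove a sandwich theorem for every group of permutations of the edges, at every density, with no convexity assumption. For the symmetry they consider, we replace their error term $5k\log n$ by the entropy deficit of $S$. The resulting bound does not depend on $k$ and is optimal up to constants. The main tool is a new isoperimetric inequality for symmetric monotone sets.
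\end{abstract}

\section{Introduction}

The random graph $G(n,m)$ is the natural model for a graph of which only the number of edges is known, but $G(n,p)$ is the model in which one can compute. A coupling links the two. If $m$ is large and $p=m/\binom n2$, then $G\sim G(n,m)$ and $G^\pm\sim G(n,(1\pm\epsilon)p)$ can be constructed so that $G^-\subseteq G\subseteq G^+$ with high probability. Monotone questions about $G$ can therefore be put to graphs with independent edges.

Achlioptas and Siminelakis~\cite{AS} asked for which other sets $S$ of graphs the uniform measure $U(S)$ admits such a coupling. They split the possible edges into $k$ parts. They assume that membership in $S$ depends only on the \emph{edge-profile}, the vector of edge counts in the parts, and that $S$ is \emph{convex}, meaning that every integer point in the convex hull of its profiles is one of its profiles. Suppose the entropy maximizer $\mathbf m^*$ over this hull leaves at least $\mu$ edges and $\mu$ non-edges in each part. Their main theorem then bounds the probability that the coupling fails by
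\begin{equation}\label{eq:AS}
2\exp\left(5k\log n-\epsilon^2\mu/12\right).
\end{equation}

Three things limit this result. The symmetry is very strong, and excludes properties such as connectivity or triangle-freeness. The bound is empty when there are many parts. Finally, convexity turns out not to be the right hypothesis. In this work we address all three.

\subsection{Our Contribution}

Let $E$ be the set of $N=\binom n2$ possible edges. For $q\in[0,1]^E$, let $\P_q$ be the measure that includes each edge $e$ independently with probability $q_e$. Probabilities above $1$ are read as $1$. The following notion is from~\cite{AS}.

\begin{sandwichability}
$U(S)$ is $(\epsilon,\delta)$-sandwichable by $q$ if some coupling of $G\sim U(S)$ and $G^\pm\sim\P_{(1\pm\epsilon)q}$ has $\Pr(G^-\subseteq G\subseteq G^+)\ge1-\delta$. It is $(\epsilon,\delta)$-sandwichable if this holds for some $q$.
\end{sandwichability}

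Our theorems compare two quantities.\medskip

\noindent\emph{Thickness.} Let $\Gamma$ be any group of permutations of $E$ that preserves $S$. Its thickness $\mu$ is, roughly, the size up to which every set of edges has many copies under $\Gamma$ in a sample from $\P_q$. For the groups of~\cite{AS} it is the $\mu$ of~\eqref{eq:AS}.\smallskip

\noindent\emph{Deficit.} The deficit $L$ is the least number with $U(S)\le e^L\P_q$. For the entropy-maximizing $q$, it is at most the amount by which $\log|S|$ falls short of the maximum entropy.

\begin{theorem}[Informal]
Whatever the symmetry group of $S$, the measure $U(S)$ is sandwichable as soon as the deficit is small compared to the thickness.
\end{theorem}

In general we bound the failure probability by $2\exp(L-c\epsilon^C\mu)$. For partitions we obtain $\exp(L-\epsilon^2\mu/12)$.

\paragraph{Outline of the Paper}
Sections~\ref{sec:mot} and~\ref{sec:app} give motivation and applications. Section~\ref{sec:res} states the results, Section~\ref{sec:over} describes the proofs, and Section~\ref{sec:disc} discusses what remains open. We prove the isoperimetric inequality in Section~\ref{sec:iso}, the sandwich theorems in Section~\ref{sec:sand}, and the supplementary results in Section~\ref{sec:supp}.

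\section{Motivation}\label{sec:mot}

\noindent{\bf Why Not Convexity?}
The proof of~\eqref{eq:AS} uses convexity to find a profile of $S$ near $\mathbf m^*$. But a long segment may contain no integer points other than its ends. Such a segment gives a counterexample to the main theorem as stated in the arXiv version of~\cite{AS} (Proposition~\ref{prop:sharp}(a)). The authors do single out the operative condition. They call $S$ \emph{$\Delta$-unimodal} if it has a profile within $\ell_1$-distance $\Delta$ of $\mathbf m^*$, and they state~\eqref{eq:AS} for such sets with $2\Delta+3k$ in place of $5k$. Our results contain that statement.\smallskip

\noindent{\bf Existing Threshold Theorems.}
By duality, a sandwich theorem follows from a sharp threshold theorem that covers events of probability $e^{-L}$. Friedgut and Kalai~\cite{FK} proved sharp thresholds for transitive groups, and Bourgain and Kalai~\cite{BK} brought in the orbits of \emph{sets} of coordinates. The optimal width $O(\log^{-2}n)$ for graph properties was obtained recently in~\cite{OAI}.

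The closest result for general groups is that of Kelman, Kindler, Lifshitz, Minzer and Safra~\cite{KKLMS}. At density $1/2$, it shows that an invariant Boolean function whose total influence is $K$ times its variance yields a nonempty set $U$ of size $O(K)$ with at most $(1+K)^{O(|U|)}$ copies. For an event of probability $e^{-L}$ one has $K=\Omega(L)$, so the base of this bound grows with $L$. To reach deficits proportional to the thickness we need a base that depends only on $K/L$, and we need it at all densities. Theorem~\ref{thm:iso} provides this for monotone events. Keevash, Lifshitz, Long and Minzer~\cite{KLLM} treat small events at small density $p$, when $K/L$ is below a small multiple of $1/\log(1/p)^{0}=1$ in our normalization; we are concerned with large $K/L$.

\section{Applications}\label{sec:app}

The statements below combine the theorems of Section~\ref{sec:res} with Propositions~\ref{prop:def} and~\ref{prop:thick}.\smallskip

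\noindent{\bf Bounded Budget.}
Give each edge a cost, such as its length, and let $S$ be the set of graphs of total cost at most $B$. This is the motivating example of~\cite{AS}, with parts formed by the edges of equal cost. We get failure probability $n^{12}e^{-\epsilon^2\mu/12}$, however many costs there are. The requirement $\mu\gg k\log n$ thus becomes $\mu\gg\log n$.\smallskip

\noindent{\bf Unimodal Sets.}
For $\Delta$-unimodal sets the deficit is at most $(2\Delta+3k)\log n$. This recovers~\eqref{eq:AS} when $\Delta\le k$.\smallskip

\noindent{\bf Graph Properties.}
Let $p\le1/2$, and condition $G(n,p)$ on any isomorphism-invariant event of probability $e^{-L}$. The result is $(\epsilon,o(1))$-sandwichable, for fixed $\epsilon$, whenever $p=n^{-o(1)}$ and
\[
L\le c(\epsilon)\left(\frac{\log n}{\log(1/p)}\right)^2.
\]
At $p=1/2$ this is optimal up to the constant. Through Lemma~\ref{lem:str}, the theorem of~\cite{OAI} gives such a statement for $L\le c\epsilon p\log^2n$. That is better in $\epsilon$ for constant $p$, and weaker as $p\to0$.

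\section{Definitions and Results}\label{sec:res}

We identify a graph with a subset of $E$ and with a vector $x\in\{0,1\}^E$. We write $q^U=\prod_{e\in U}q_e$, and $\Gamma U$ for the orbit of $U\subseteq E$. The letters $c,C$ denote positive absolute constants that may change from line to line. Logarithms are natural unless a base is shown.

\begin{deficit}
For $S\ne\emptyset$ and $q\in(0,1)^E$, let $L(S,q)=\log\max_{x\in S}\dfrac1{|S|\,\P_q(x)}$.
\end{deficit}

\begin{thickness}
For $\Gamma$-invariant $q$, let $\tilde q_e=\min\{q_e,1-q_e\}$ and
\[
\mu(\Gamma,q)=\min_{\emptyset\ne U\subseteq E}|U|\cdot\max\Big\{1,\big(|\Gamma U|\,\tilde q^{\,U}\big)^{1/|U|}\Big\}.
\]
\end{thickness}

Thus $\mu(\Gamma,q)\ge\mu$ exactly when $|\Gamma U|\,\tilde q^{\,U}\ge(\mu/|U|)^{|U|}$ for all $U$ with $0<|U|<\mu$.

\begin{theorem}[Main result]\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $\Gamma$ be any group of permutations of $E$, and let $S$ and $q$ be $\Gamma$-invariant. For every $\epsilon\in(0,1/2]$, the measure $U(S)$ is $(\epsilon,\delta)$-sandwichable by $q$, where
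\[
\delta=2\exp\left[L(S,q)-c\,\epsilon^C\mu(\Gamma,q)\right].
\]
\end{theorem}

Given a partition $\mathcal P=(P_1,\dots,P_k)$ of $E$ with $p_i=|P_i|$, call $S$ \emph{$\mathcal P$-symmetric} if it is invariant under the group $\Gamma_{\mathcal P}$ of all permutations that preserve each part.

\begin{theorem}\label{thm:part}
Let $S$ be $\mathcal P$-symmetric, and let $q$ equal $q_i$ on $P_i$. For every $\epsilon\in(0,1)$, the measure $U(S)$ is $(\epsilon,\delta)$-sandwichable by $q$, where
\[
\delta=\exp\Big[L(S,q)-\frac{\epsilon^2}{12}\min_ip_iq_i\Big].
\]
\end{theorem}

Both theorems hold, with the same proofs, for any invariant probability measure $\nu\le e^L\P_q$ in place of $U(S)$. They apply to every invariant $q$, and there is a canonical choice.

\begin{optimizer}
Let $h$ be the binary entropy. Define $q^*$ as the maximizer of $H(q)=\sum_eh(q_e)$ over the convex hull of $S$.
\end{optimizer}

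The maximizer is unique, hence invariant. An edge with $q_e^*\in\{0,1\}$ is constant on $S$ and can be deleted. For $\mathcal P$-symmetric sets, $m_i^*=p_iq_i^*$ is the optimizer of~\cite{AS}.

\begin{proposition}\label{prop:def}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] For every $S$ we have $L(S,q^*)\le H(q^*)-\log|S|$.
\item[(b)] If $S$ is $\mathcal P$-symmetric and $\Delta$-unimodal, then $L(S,q^*)\le(2\Delta+3k)\log n$.
\item[(c)] Let $S=\{x:\sum_ec_ex_e\le B\}$, where $c_e\ge0$ and $0<B<\frac12\sum_ec_e$. Let $q_e=(1+e^{\lambda c_e})^{-1}$, with $\lambda>0$ chosen so that $\sum_ec_eq_e=B$. If all $q_e\ge1/N$, then $L(S,q)\le12\log n$.
\end{enumerate}
\end{proposition}

The last hypothesis in (c) holds whenever $\min_ip_iq_i\ge1$.

\begin{proposition}\label{prop:thick}
We have $\mu(\Gamma_{\mathcal P},q)=\max\{1,\min_ip_i\tilde q_i\}$. For the group of vertex permutations, constant density $p\le1/2$ and large $n$, the thickness is at least $\big(\log n/(3\log(1/p))\big)^2$.
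\end{proposition}

In the next statement, non-sandwichability is with respect to \emph{every} product measure, and $\mu=\min_i\min\{m_i^*,p_i-m_i^*\}$.

\begin{proposition}[Sharpness]\label{prop:sharp}
\hfill
\begin{enumerate}
\item[(a)] For infinitely many $n$, some convex set with $k=2$ and $\mu=N/4$ is not $(\frac12,\frac18)$-sandwichable.
\item[(b)] For every partition and every $\epsilon$ with $(\min_ip_i)^{-1/2}\le\epsilon\le c$, some $\mathcal P$-symmetric set with $L(S,q^*)\le C\epsilon^2\mu$ is not $(\epsilon,\frac18)$-sandwichable.
\item[(c)] Let there be $k\ge3$ parts of the same large even size $p$, with $k\log p\le cp$. Some convex $0$-unimodal set with $\mu=p/2$ is $(\epsilon,\frac18)$-sandwichable only if $\epsilon^2\mu\ge ck\log p$.
\item[(d)] For large $n$, some isomorphism-invariant set has deficit $O(\log^2n)$ at density $1/2$ and is not $(\frac1{20},\frac1{20})$-sandwichable.
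\end{enumerate}
\end{proposition}

By (b), Theorem~\ref{thm:part} is optimal up to constants. By (c), the factor $k$ cannot be removed from~\eqref{eq:AS} for all convex unimodal sets, so an improvement must use a finer parameter, as ours does.

Our main technical result is the following. Call $F\subseteq\{0,1\}^E$ \emph{unate} if it is increasing or decreasing in each coordinate. Its \emph{relative influence} is $I(F)=\sum_e|\P_q(x_e=1\mid F)-q_e|$.

\begin{theorem}\label{thm:iso}
There are absolute constants $C_0,M_0\ge1$ with the following property. Let $q\in(0,3/4]^E$ and the unate set $F$ be $\Gamma$-invariant, with $\P_q(F)=e^{-L}\le1/2$. Let $M\ge M_0$. If
\[
|\Gamma U|\,q^U\ge M^{C_0|U|}\qquad\text{for all }U\text{ with }|U|\le M^{C_0}L,
\]
then $I(F)>ML$.
\end{theorem}

\section{Technical Overview}\label{sec:over}

\noindent{\bf Coupling.}
We never construct a coupling. Strassen's theorem reduces its existence to a comparison of probabilities of increasing events, and these events may be taken invariant. It then suffices to show that an invariant increasing event of probability $e^{-L}$ becomes almost sure when the density rises by a factor $1+\epsilon$. For partitions this follows from Gaussian isoperimetry, which does not see the dimension $k$. For general groups we integrate Theorem~\ref{thm:iso}.\smallskip

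\noindent{\bf Isoperimetry.}
Suppose $I(F)\le ML$, and take the square root of a smoothed density of $\P_q(\cdot\mid F)$. Its squared Fourier coefficients define a random set $V$ of edges. Symmetry makes $V$ hard to detect when it is hidden in a sparse random graph. Small influence, on the other hand, makes a constant fraction of $V$ easy to predict from a slightly noisy sample of the graph.

To compare these two facts we halve the edge set repeatedly. Each round costs $O(\E|V|)$ units of information, and $O(\log M)$ rounds suffice. The cost has no factor $\log(1/q)$, because we construct a single experiment that observes a noisy graph and half of $V$ together.\smallskip

\noindent{\bf Borrowed Ideas.}
Recursive random partitions of the coordinates come from~\cite{BK,KKLMS}. Describing experiments by positive matrices is standard in quantum information~\cite{NC}. Lemma~\ref{lem:sym} is a planted second moment computation like that of~\cite{MNSZ}. Following conditional marginals along a noise process is in the spirit of~\cite{Eldan}. Proposition~\ref{prop:def}(a) is the standard optimality condition for maximum entropy~\cite{BH,Csiszar}.

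\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:iso} has a converse for every group, up to a change of density. Suppose $|\Gamma U|\,q^U\le M^{|U|}$. At density $q/(eM)$, the event of containing a copy of $U$ has $L\ge|U|$. At most $|U|$ edges of a graph are pivotal for this event, so its relative influence is at most $L$.

The natural common strengthening of Theorems~\ref{thm:main} and~\ref{thm:part} is that $C=2$ works for every group. We have not proved this. Our exponent $C$ is large, and the constant lost in each round of halving enters it directly. Nor do we claim that $\mu(\Gamma,q)$ is the exact limit on the deficit for every group; Proposition~\ref{prop:sharp} shows this for partitions and for vertex permutations, at density $1/2$.

\section{Proof of Theorem~\ref{thm:iso}}\label{sec:iso}

We write $\KL$ for relative entropy and $\kl(a\|b)$ for its Bernoulli case, and we use $\kl(a\|b)\le(a-b)^2/(b(1-b))$. Put
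\[
\psi(a,b)=\frac{(a-b)^2}{a+b}=\max_{|\theta|\le1}\left[2\theta(a-b)-\theta^2(a+b)\right].
\]
This is convex in $a$ and at most $|a-b|$. A \emph{$w$-sprinkling} of a graph adds each absent edge $e$ independently with probability $w_e$. The vector $z$ without its coordinate $e$ is written $z_{-e}$.

\subsection{Basic Sprinkling Lemma}

\begin{lemma}\label{lem:spr}
Let $0<q\le4/5$ and $w=tq$ with $0<t\le1$. A bit of mean $\pi$, sprinkled with probability $w$, has mean $r=\pi+(1-\pi)w$. Given that the result is $1$, the bit was $0$ with probability $b=(1-\pi)w/r$. Let $r_0,b_0$ be these values for $\pi=q$. Then
\[
b-b_0=\frac{w(q-\pi)}{rr_0},\qquad 0\le\kl(\pi\|q)-\kl(r\|r_0)\le C\sqrt t\,\psi(\pi,q).
\]
\end{lemma}

\begin{proof}
The identity is a direct computation. By the chain rule, the difference of entropies is $r\,\kl(b\|b_0)$. Since $b_0(1-b_0)=q(1-q)w/r_0^2$, this is at most $5t(\pi-q)^2/r$. If $\pi\ge q/2$, then $r\ge(\pi+q)/3$ and we are done. If $\pi<q/2$, then $\psi(\pi,q)\ge q/6$ and $b\ge b_0\ge t/10$. Hence $r\,\kl(b\|b_0)\le rb\log(1/b_0)\le tq\log(10/t)$, which suffices.
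\end{proof}

\subsection{An Information Inequality}

In this subsection $q\in(0,4/5]^E$. Let $\chi_e=(x_e-q_e)/\sqrt{q_e(1-q_e)}$. The products $\prod_{e\in U}\chi_e$ form an orthonormal basis of $L^2(\P_q)$, and we write $\hat g(U)$ for the coefficients of $g$.

A real $g$ of norm $1$ defines a random graph $y\sim g^2\P_q$ and a random set $V$ with $\Pr(V=U)=\hat g(U)^2$. Put $d(g)=\E|V|$. For $0<\beta\le1/2$, let $W\sim\P_{\beta q}$ be independent of $V$, and let $K_\beta(g)$ be the relative entropy of the law of $V\cup W$ with respect to $\P_{\beta q}$.

\begin{lemma}\label{lem:key}
We have
\begin{equation}\label{eq:key1}
\KL(g^2\P_q\|\P_q)\le K_\beta(g)+Cd(g).
\end{equation}
Moreover, let $0<\eta\le1/2$, let $z$ be a $w$-sprinkling of $y$ with $w\ge\eta q$, and let $\pi_e=\Pr(y_e=1\mid z_{-e})$. Define the convex functions
\[
\varphi_e(\pi)=\max\Big\{0,\ \tfrac1{36}\psi(\pi,q_e)\log(1/\beta)-\sqrt\beta\,(\pi+q_e)\Big\}.
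\]
Then
\begin{equation}\label{eq:key2}
\sum_e\E\varphi_e(\pi_e)\le K_\beta(g)+Cd(g)\log(1/\eta).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Measurements.} View $L^2(\P_q)$ as a tensor product of planes with bases $(1,\chi_e)$. A \emph{measurement} at $e$ is a finite family of positive semidefinite $2\times2$ matrices $A_e(o)$ with sum $\Id$. A choice of measurement at every edge defines a law on outcomes,
\[
\Pr(\mathbf o)=\Big\langle g,\Big(\bigotimes_eA_e(o_e)\Big)g\Big\rangle.
\]
For the constant function $1$ this is a product law, which we call the reference law. Let $K$ be the relative entropy of the law for $g$ with respect to the reference law.

Fix $e$ and write $q=q_e$. Let
\[
\Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
Y=\begin{pmatrix}q&\sqrt{q(1-q)}\\\sqrt{q(1-q)}&1-q\end{pmatrix},\qquad
Y'=Y+q(\Id-Y).
\]
The projection $Y$ is multiplication by $x_e$. We use four measurements:
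\begin{align*}
\mathsf0:&\quad Y,\quad\Id-Y;\\
\mathsf1:&\quad Y',\quad\Id-Y';\\
\mathsf2:&\quad\beta Y'+(1-\beta)\Pi/2,\quad(1-\beta)(Y'-\Pi/2),\quad\Id-Y';\\
\mathsf3:&\quad\Pi+\beta q(\Id-\Pi),\quad(1-\beta q)(\Id-\Pi).
\end{align*}
The matrix $Y'-\Pi/2$ has top left entry $q(2-q)$ and determinant $q^2/2$, so $\mathsf2$ is a valid measurement.

Using $\mathsf0$ and $\mathsf1$ produces $y$, sprinkled with probability $q_e$ wherever $\mathsf1$ is used. Using $\mathsf3$ everywhere produces $V\cup W$. Measurement $\mathsf2$ refines $\mathsf1$ by splitting its first outcome in two; call the first of these \emph{tagged}. Under the reference law, a present edge is tagged with probability $\beta$.

Condition on the outcomes at all edges other than $e$. Replacing $A_e(o_e)$ in the formula for $\Pr(\mathbf o)$ by a symmetric matrix $A$, and normalizing, gives a positive linear functional of $A$. So there is a positive semidefinite $\sigma$ of trace $1$ such that, for any measurement at $e$, outcome $o$ has conditional probability $\tr(\sigma A_e(o))$. Put
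\[
v=\tr(\sigma\Pi),\qquad\pi=\tr(\sigma Y),\qquad r=\tr(\sigma Y')=\pi+(1-\pi)q.
\]
Summing over the other outcomes shows that $\E v=\Pr(e\in V)$. Let $D_i$ be the relative entropy of the conditional law of measurement $i$ with respect to its reference law. By the chain rule, switching the measurement at $e$ from $i$ to $j$ changes $K$ by $\E(D_j-D_i)$.\smallskip

\emph{One edge.} We claim that
\begin{equation}\label{eq:one}
0\le D_0-D_1\le Cv,\qquad D_2-D_1\ge\varphi_e(\pi),\qquad D_2\le D_3+Cv.
\end{equation}
The off-diagonal entry of $\sigma$ is at most $\sqrt v$ in absolute value, so $|\pi-q|\le v+2\sqrt{vq}$. Considering $v\le q$ and $v>q$ separately gives $\psi(\pi,q)\le9v$. The first claim now follows from Lemma~\ref{lem:spr} with $t=1$.

Let $u=v/(2r)$. Since $Y'\succeq\Pi/2$ and $r\ge q$, we have $u\le\min\{1,v/q\}$. With $r_0=q(2-q)\le24/25$,
\[
D_1=\kl(r\|r_0),\qquad D_2-D_1=r\,\kl\big(\beta+(1-\beta)u\,\|\,\beta\big).
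\]
Apply $\kl(a\|\beta)\ge\lambda a-\beta e^\lambda$ with $e^\lambda=\beta^{-1/2}$ and $a=\beta+(1-\beta)u\ge u$. This gives $D_2-D_1\ge\frac v4\log(1/\beta)-\sqrt\beta\,r$. As $r\le\pi+q$ and $D_2\ge D_1$, the second claim follows.

For the third, note that $|r-r_0|\le v+2\sqrt{vq}$. If $v\le q$, this gives $D_1\le Cv$. If $v>q$, then $r\le v+4\sqrt{vq}\le5v$, and
\[
D_1\le(v+4\sqrt{vq})\log(5v/q)+Cq\le v\log(v/q)+Cv.
\]
Also $D_2-D_1\le r(\beta+u)\log(1+u/\beta)\le v\log(1+u/\beta)+v$. In both cases,
\[
D_2\le v\log\Big(1+\frac v{\beta q}\Big)+Cv.
\]
Finally, let $a=\beta q$ and $a'=a+(1-a)v\ge\max\{a,v\}$. Then
\[
D_3=\kl(a'\|a)\ge a'\log(a'/a)-(a'-a)\ge v\log(1+v/a)-2v.
\]
This proves~\eqref{eq:one}.

Switching one edge at a time, we conclude that
\begin{equation}\label{eq:root}
K(\mathsf0\text{ everywhere})\le K(\mathsf2\text{ everywhere})+Cd(g),\qquad
K(\mathsf2\text{ everywhere})\le K_\beta(g)+Cd(g).
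\end{equation}
This proves~\eqref{eq:key1}.\smallskip

\emph{Halving.} For $B\subseteq E$, let $d_B=\E|V\cap B|$ and
\[
T(B)=K(\mathsf2\text{ on }B,\ \mathsf0\text{ elsewhere})-K(\mathsf1\text{ on }B,\ \mathsf0\text{ elsewhere}).
\]
Consider the gain in $K$ from upgrading a set of edges from $\mathsf1$ to $\mathsf2$. It is the expected relative entropy of their tags, given everything observed before the upgrade, with respect to independent tags of probability $\beta$. By convexity of relative entropy:
\begin{itemize}
\item[($*$)] This gain can only increase if other edges are first upgraded from $\mathsf1$ to $\mathsf2$.
\end{itemize}
Split $B$ into $B'$ and $B''$. Write $K(i,j)$ for the value of $K$ with $i$ on $B'$, $j$ on $B''$, and $\mathsf0$ elsewhere. By ($*$),
\[
T(B)\ge[K(2,1)-K(1,1)]+[K(1,2)-K(1,1)].
\]
By~\eqref{eq:one}, $K(2,1)\ge K(2,0)-Cd_{B''}$ and $K(1,1)\le K(1,0)$. So the first bracket is at least $T(B')-Cd_{B''}$. The second is symmetric, and therefore
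\[
T(B)\ge T(B')+T(B'')-Cd_B.
\]
Give the edges independent uniform labels in $\{0,1\}^m$, where $m=\lceil\log_2(1/\eta)\rceil$, and split according to successive bits. By~\eqref{eq:root}, the final cells $B$ satisfy
\[
\sum_BT(B)\le T(E)+Cm\,d(g)\le K_\beta(g)+Cd(g)\log(1/\eta).
\]

By ($*$) and~\eqref{eq:one}, each cell has $T(B)\ge\sum_{e\in B}\E\varphi_e(\pi_e^B)$. Here $\pi_e^B$ is the conditional probability that $y_e=1$, given $y$ outside $B$ and a $q$-sprinkling of $y$ on $B\setminus\{e\}$. Each other edge lies in the cell of $e$ independently with probability $2^{-m}\le\eta$. So once the labels are forgotten, this observation is a $2^{-m}q$-sprinkling of $y_{-e}$, and further sprinkling turns it into $z_{-e}$. Averaging over the labels and applying Jensen's inequality gives~\eqref{eq:key2}.
\end{proof}

The next lemma is the only place where the orbit sizes enter.

\begin{lemma}\label{lem:sym}
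Let $q$ and $g$ be $\Gamma$-invariant, with $\hat g(U)=0$ for $|U|>s$. If $|\Gamma U|(\alpha q)^U\ge1$ for all $|U|\le s$, then $K_\beta(g)\le2s\sqrt{\alpha/\beta}$.
\end{lemma}

\begin{proof}
We may assume that $s$ is an integer. Given $V$, the density of $V\cup W$ with respect to $\P_{\beta q}$ is $x\mapsto\mathbf1\{V\subseteq x\}/(\beta q)^V$. Relative entropy is at most the logarithm of the second moment of the density. So, with $V'$ an independent copy of $V$,
\[
e^{K_\beta(g)}\le\E\frac1{(\beta q)^{V\cap V'}}\le\sum_U\frac{\Pr(U\subseteq V)^2}{(\beta q)^U}.
\]
We have $\sum_{|U|=j}\Pr(U\subseteq V)\le\binom sj$. By invariance, each term is at most $\binom sj/|\Gamma U|\le\binom sj(\alpha q)^U$. Hence
\[
e^{K_\beta(g)}\le\sum_j\binom sj^2(\alpha/\beta)^j\le\big(1+\sqrt{\alpha/\beta}\big)^{2s}.\qedhere
\]
\end{proof}

\subsection{Main proof}

Let $\omega\ge78$ be an absolute constant, to be chosen last. Set
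\[
\beta=M^{-\omega},\qquad C_0=\omega+164,\qquad s=M^{81}L.
\]
No constant $c$ or $C$ below depends on $\omega$, and $M$ is sufficiently large. Note that $L\ge\log2$. Suppose, for a contradiction, that $I(F)\le ML$.\smallskip

\noindent{\bf Step 1: Smoothing.}
Draw $x$ from $\P_q(\cdot\mid F)$, and draw independent uniform $\tau_e\in[0,1]$. For $t\in[0,1]$ let $y(t)=x\cup\{e:\tau_e\le tq_e\}$. This is a Markov chain in $t$. Put $q(t)=q+tq(1-q)$, and let $f_t\le e^L$ be the density of the law $\nu_t$ of $y(t)$ with respect to $\P_{q(t)}$.

Let $\pi$ be the conditional probability that $x_e=1$, given any noisy observation of $x_{-e}$. Since $F$ is unate, $\pi-q_e$ has constant sign. Therefore
\begin{equation}\label{eq:sign}
\E|\pi-q_e|=|\P_q(x_e=1\mid F)-q_e|.
\end{equation}
Define
\[
J(t)=\sum_e\E\,\psi\big(\Pr(x_e=1\mid y(t)_{-e}),\,q_e\big).
\]
By convexity $J$ is nonincreasing, and by~\eqref{eq:sign} it is at most $ML$. The map $a\mapsto a+(1-a)tq_e$, applied to both $\pi$ and $q_e$, multiplies their difference by a factor in $[1/4,1]$ and their sum by a factor in $[1,3]$. So for $t\le t'$, the probabilities $\pi_e=\Pr(y(t)_e=1\mid y(t')_{-e})$ satisfy
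\begin{equation}\label{eq:J}
cJ(t')\le\sum_e\E\psi(\pi_e,q(t)_e)\le J(t'),\qquad\sum_e\E|\pi_e-q(t)_e|\le ML.
\end{equation}
Sprinkle the edges one at a time, and use the chain rule, Lemma~\ref{lem:spr} and~\eqref{eq:sign}. For $t\le M^{-3}$ this gives
\begin{equation}\label{eq:KLt}
\KL(\nu_t\|\P_{q(t)})\ge L-C\sqrt t\,ML\ge L/2.
\end{equation}

\noindent{\bf Step 2: Truncation.}
Fix $0<t\le M^{-3}$, so that $q(t)\le4/5$, and work in $L^2(\P_{q(t)})$. For $\sqrt{f_t}$, with $\pi=\Pr(y(t)_e=1\mid y(t)_{-e})$ and $a=q(t)_e$, Parseval's identity gives
\[
\Pr(e\in V)=\E\Big(\sqrt{\pi(1-a)}-\sqrt{a(1-\pi)}\Big)^2\le\E\frac{(\pi-a)^2}{\pi(1-a)+a(1-\pi)}\le10\,\E\psi(\pi,a).
\]
Thus $d(\sqrt{f_t})\le10J(t)\le10ML$.

Let $g_t$ be the part of $\sqrt{f_t}$ of degree at most $s$, rescaled to norm $1$, and let $\nu_t'=g_t^2\P_{q(t)}$. By Markov's inequality the discarded part has squared norm at most $10M^{-80}$. The total variation distance between $\nu_t$ and $\nu'_t$ is at most $\|g_t-\sqrt{f_t}\|_2$. Since $g_t$ is invariant and $q(t)\ge q$, Lemma~\ref{lem:sym} applies with $\alpha=M^{-C_0}$. Altogether,
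\begin{equation}\label{eq:trunc}
d(g_t)\le10J(t),\qquad\|\nu_t-\nu_t'\|_{TV}\le CM^{-40},\qquad K_\beta(g_t)\le2L/M.
\end{equation}

\noindent{\bf Step 3: Choosing a scale.}
The function $\phi=\log\frac{1+f_t}2$ satisfies $\E_{\P_{q(t)}}e^\phi=1$. It is at least $\frac12\log f_t$, and its range has length at most $2L$. By the variational formula for entropy, \eqref{eq:KLt} and~\eqref{eq:trunc},
\[
\KL(\nu_t'\|\P_{q(t)})\ge\E_{\nu_t'}\phi\ge L/4-CM^{-40}L.
\]
Comparing with~\eqref{eq:key1} shows that $J(t)\ge cL$ for all $0<t\le M^{-3}$.

As $J\le ML$, the function $J$ cannot more than double at every halving of $t$ between $M^{-3}$ and $M^{-5}$. So there is $\eta\in[M^{-5},M^{-3}/2]$ with
\[
J:=J(\eta)\le2J(2\eta),\qquad J\ge cL.
\]

\noindent{\bf Step 4: Heavy edges.}
Write $y=y(\eta)$, $z=y(2\eta)$, $q'=q(\eta)$ and $\pi_e=\Pr(y_e=1\mid z_{-e})$. Then $z$ is a $w$-sprinkling of $y$, where $w_e=\eta q_e/(1-\eta q_e)$ lies in $[\eta q_e'/2,\,q_e']$.

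Call $e$ \emph{heavy} if $|\pi_e-q_e'|\ge M^{-2}(\pi_e+q_e')$. This depends only on $z_{-e}$; if that value has probability zero, declare $e$ not heavy. By~\eqref{eq:J}, $\sum_e\E\psi(\pi_e,q_e')\ge cJ$, and the edges that are not heavy contribute at most $L/M$ to this sum.

Let $R_0(z)$ be the set of heavy edges present in $z$. We show that it is rarely large. Compare the conditional law of $y$ given $z$ with the one it would have if $y\sim\P_{q'}$. The latter is a product measure, and the ratio of the two is $f_\eta(y)/f_{2\eta}(z)\le e^L/f_{2\eta}(z)$. By Lemma~\ref{lem:spr}, their marginals at any $e\in R_0(z)$ differ by at least
\[
\frac{w_e|\pi_e-q_e'|}{(\pi_e+q_e')\cdot2q_e'}\ge\frac{M^{-7}}4.
\]
Superadditivity of relative entropy and Pinsker's inequality give
\[
|R_0(z)|\le8M^{14}\big(L-\log f_{2\eta}(z)\big).
\]
Since $\Pr(f_{2\eta}(z)\le e^{-u})\le e^{-u}$ for all $u$, it follows that $\E|R_0|^2\le CM^{28}L^2$.

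Put $R=R_0$ if $|R_0|\le M^{34}L$, and $R=\emptyset$ otherwise. Then $\E|R_0\setminus R|\le CM^{-6}L$.\smallskip

\noindent{\bf Step 5: Passing to the truncated measure.}
Let $\xi_e=q_e'y_e+(1-y_e)q_e'/w_e$, so that $0\le\xi_e\le2M^5$. Whatever the law of $y$, its $w$-sprinkling $z$ satisfies
\begin{equation}\label{eq:xi}
\E[z_ey_e\mid z_{-e}]=\Pr(y_e=1\mid z_{-e}),\qquad\E[z_e\xi_e\mid z_{-e}]=q_e'.
\end{equation}
Let $\rho_e$ be the indicator of $e\in R(z\cup\{e\})$, and let $\theta_e=(\pi_e-q_e')/(\pi_e+q_e')$. Both are functions of $z_{-e}$. Define
\[
X(y,z)=\sum_{e\in R(z)}\left[2\theta_e(y_e-\xi_e)-\theta_e^2(y_e+\xi_e)\right],\qquad\text{so that }|X|\le9M^{39}L.
\]
By~\eqref{eq:xi}, $\E X=\sum_e\E[\rho_e\psi(\pi_e,q_e')]$. Again by~\eqref{eq:xi}, the heavy edges with $\rho_e=0$ contribute to $\sum_e\E\psi(\pi_e,q_e')$ at most
\[
\E\sum_{e\in R_0\setminus R}(y_e+\xi_e)\le CL/M.
\]
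Hence $\E X\ge cJ-CL/M\ge cJ$.

Now draw $y$ from $\nu_\eta'$ instead, keeping the same functions $R,\rho_e,\theta_e,X$. Write $\E'$ and $\pi_e'$ for the new expectation and the new conditional probabilities. By~\eqref{eq:trunc}, $\E'X\ge\E X-CL/M\ge cJ$. Using~\eqref{eq:xi} and the variational formula for $\psi$, we obtain
\[
\sum_e\E'[\rho_e\psi(\pi_e',q_e')]\ge\E'X\ge cJ,\qquad\sum_e\E'[\rho_e(\pi_e'+q_e')]\le3M^{39}L.
\]
Apply~\eqref{eq:key2} to $g_\eta$, at density $q'$ and with $\eta/2$ in place of $\eta$. With~\eqref{eq:trunc}, it gives
\[
c\,\omega J\log M-3M^{39-\omega/2}L\le2L/M+CJ\log M.
\]
Since $\omega\ge78$ and $L\le CJ$, this forces $\omega\le C$. Choosing $\omega$ larger than this absolute constant gives a contradiction. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:part}}\label{sec:sand}

\subsection{Basic Coupling Lemma}

\begin{lemma}\label{lem:str}
Let $\nu^-,\nu,\nu^+$ be $\Gamma$-invariant laws. Suppose that $\nu(F)-\nu^+(F)\le\delta/2$ and $\nu^-(F)-\nu(F)\le\delta/2$ for every increasing $\Gamma$-invariant $F$. Then they can be coupled so that $G^-\subseteq G\subseteq G^+$ with probability at least $1-\delta$.
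\end{lemma}

\begin{proof}
By Strassen's theorem~\cite{Strassen}, the least value of $\Pr(G\not\subseteq G^+)$ over all couplings is the maximum of $\nu(F)-\nu^+(F)$ over all increasing $F$. This expression is additive in $F$, so unions and intersections of maximizers are maximizers. The union of all maximizers is therefore an invariant maximizer. The same holds for the pair $\nu^-,\nu$. Join the two couplings by making $G^-$ and $G^+$ conditionally independent given $G$.
\end{proof}

Below, $\nu=U(S)$ and $L=L(S,q)$. We use only that $\nu$ is invariant and $\nu\le e^L\P_q$.

\subsection{Arbitrary groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mu=\mu(\Gamma,q)$ and $\gamma=1/(2C_0)$. Let $F$ be a nontrivial increasing invariant set. For $|t|\le1/2$ put
\[
f(t)=\P_{q+t\tilde q}(F),\qquad\ell(t)=-\log\min\{f(t),1-f(t)\}.
\]
Let $F_t$ be the less likely of $F$ and its complement.

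Flip the coordinates with $q_e>1/2$. Then $F_t$ is unate and invariant, and the density of each edge lies in $[\tilde q_e/2,\,3\tilde q_e/2]\subseteq(0,3/4]$. Let $M=(\mu/2\ell)^\gamma$, so that $\mu=2M^{2C_0}\ell$. We have $M\ge M_0$ whenever $\ell\le c_0\mu$, for an absolute constant $c_0>0$. In that case every nonempty $U$ with $|U|\le M^{C_0}\ell$ has
\[
|\Gamma U|(\tilde q/2)^U\ge\big(\mu/(2|U|)\big)^{|U|}\ge M^{C_0|U|}.
\]
So Theorem~\ref{thm:iso} gives $I(F_t)\ge\ell\,(\mu/2\ell)^\gamma$.

Let $\iota_e$ be the probability that $e$ is pivotal for $F$, and let $a=q+t\tilde q$. Then $f'(t)=\sum_e\tilde q_e\iota_e$, while
\[
I(F_t)=e^{\ell}\sum_ea_e(1-a_e)\iota_e\le\tfrac32e^\ell f'(t).
\]
Hence $|\ell'|\ge\frac13\ell^{1-\gamma}\mu^\gamma$ whenever $\ell\le c_0\mu$ and $f\ne1/2$. The function $\ell$ has at most two monotone pieces. Integrating, for $L_1\le c_0\mu$ the interval on which $\ell<L_1$ has length at most $(6/\gamma)(L_1/\mu)^\gamma$. This is less than $\epsilon$ for $L_1=c\epsilon^{1/\gamma}\mu$.

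Consequently, either $f(0)\le e^{-L_1}$ or $1-f(\epsilon)\le e^{-L_1}$. In both cases $\nu(F)-f(\epsilon)\le e^{L-L_1}$. Likewise, either $f(-\epsilon)\le e^{-L_1}$ or $1-f(0)\le e^{-L_1}$, so $f(-\epsilon)-\nu(F)\le e^{L-L_1}$. Since $\tilde q\le q$, Lemma~\ref{lem:str} completes the proof.
\end{proof}

\subsection{Partitions}

Let $\Phi$ be the standard normal distribution function. We use two classical results.
\begin{itemize}
\item A set of standard Gaussian measure $\Phi(z)$ in $\mathbb R^k$ has a Euclidean $a$-neighborhood of measure at least $\Phi(z+a)$~\cite{Borell}.
\item A density $e^{-W}$ on an interval, with $W''\ge\kappa>0$, is the image of the standard normal law under an increasing $\kappa^{-1/2}$-Lipschitz map~\cite{Caffarelli}.
\end{itemize}

\begin{lemma}\label{lem:gauss}
Let $q\le q'$ be constant on each part. Suppose that every $i$ has either $q_i'=1$ or $\sqrt{2p_i}\,(\sqrt{q_i'}-\sqrt{q_i})\ge a$. Then every increasing $\mathcal P$-symmetric $F$ satisfies $\Phi^{-1}(\P_{q'}(F))\ge\Phi^{-1}(\P_q(F))+a$.
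\end{lemma}

\begin{proof}
For $1\le j\le p$, the function $\vartheta\mapsto\Pr(\mathrm{Bin}(p,\sin^2\vartheta)\ge j)$ is a distribution function on $(0,\pi/2)$. Its density is proportional to $\sin^{2j-1}\vartheta\,\cos^{2(p-j)+1}\vartheta$, for which
\[
W''=\frac{2j-1}{\sin^2\vartheta}+\frac{2(p-j)+1}{\cos^2\vartheta}\ge2p.
\]
Let $z_{ij}(u)=\Phi^{-1}(\Pr(\mathrm{Bin}(p_i,u)\ge j))$. By the second result above, and since $\arcsin$ expands distances, $z_{ij}(q_i')\ge z_{ij}(q_i)+a$.

Take a standard Gaussian $Z\in\mathbb R^k$. Generate the profile at density $q$ as $m_i=|\{j:Z_i\ge-z_{ij}(q_i)\}|$, and similarly at density $q'$. Let $A$ and $A'$ be the increasing sets of values of $Z$ that yield profiles of $F$. If $Z$ is within distance $a$ of $A$, then $Z+(a,\dots,a)\in A$, and so $Z\in A'$. The first result above now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
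Let $a=\epsilon\sqrt{\min_ip_iq_i/3}$. We may assume that $L>0$ and $a\ge\sqrt{2L}$, since otherwise there is nothing to prove. We have $\sqrt{1+\epsilon}-1\ge(\sqrt2-1)\epsilon$ and $1-\sqrt{1-\epsilon}\ge\epsilon/2$, and $2(\sqrt2-1)^2\ge1/3$. So Lemma~\ref{lem:gauss} applies with this $a$ to the pairs $(q,(1+\epsilon)q)$ and $((1-\epsilon)q,q)$.

Define $z_0$ by $\Phi(z_0)=e^{-L}$; then $z_0\ge-\sqrt{2L}$. Let $F$ be increasing and $\mathcal P$-symmetric, with $\P_q(F)=\Phi(z)$. We claim that
\[
\P_{(1+\epsilon)q}(F)\ge\Phi(z+a)\ge\nu(F)\,\Phi(z_0+a).
\]
This is clear if $z\ge z_0$. If $z<z_0$, log-concavity of $\Phi$ gives $\Phi(z+a)\ge e^L\Phi(z)\Phi(z_0+a)$, and $e^L\Phi(z)\ge\nu(F)$. Therefore
\[
\nu(F)-\P_{(1+\epsilon)q}(F)\le\Phi(\sqrt{2L}-a)\le\tfrac12e^{-(a-\sqrt{2L})^2/2}\le\tfrac12e^{L-a^2/4}.
\]
The same argument, applied to the complement of $F$, bounds $\P_{(1-\epsilon)q}(F)-\nu(F)$. Now apply Lemma~\ref{lem:str}.
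\end{proof}

\section{Supplementary Proofs}\label{sec:supp}

\begin{proof}[Proof of Proposition~\ref{prop:def}]
(a) For $x\in S$, optimality of $q^*$ gives $-\log\P_{q^*}(x)=H(q^*)+\nabla H(q^*)\cdot(x-q^*)\le H(q^*)$.

(b) Take a profile $\mathbf v$ of $S$ such that the numbers $t_i=|v_i-m_i^*|$ sum to at most $\Delta$. We have $\log\binom{p_i}{v_i}\ge p_ih(v_i/p_i)-\log(p_i+1)$, and
\[
p_i|h(v_i/p_i)-h(q_i^*)|\le p_ih(t_i/p_i)\le t_i\log p_i+1.
\]
Sum over $i$, and use $p_i+1\le n^2$ and (a).

(c) Let $X=\lambda\sum_ec_ex_e$ under $\P_q$, with mean $b=\lambda B$. Since $\P_q(x)$ is proportional to $e^{-X}$, we have $e^{-L}\ge\E[e^{X-b};X\le b]$. Let $w=\max_e\lambda c_e$, which is at most $\log N$.

Conditioning on the costliest edge gives $\E|X-b|\ge w/N$, while $|X-b|\le Nw$ always. So each of the events $X\le b$ and $X\ge b$ has probability at least $1/(2N^2)$. Transform one sample of $\P_q$ into an independent one, a coordinate at a time. All $N+1$ graphs along the way have law $\P_q$. If the first has $X\le b$ and the last has $X\ge b$, then one of them has $b-w\le X\le b$. Hence
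\[
e^{-L}\ge\frac{e^{-w}}{4N^4(N+1)}\ge\frac1{8N^6}\ge n^{-12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
Let $\mu_0=\min_ip_i\tilde q_i$. If $U$ has $u_i$ edges in $P_i$ and $u$ in total, then
\[
|\Gamma_{\mathcal P}U|\,\tilde q^{\,U}=\prod_i\binom{p_i}{u_i}\tilde q_i^{\,u_i}\ge(\mu_0/u)^u,
\]
with equality for a suitable single edge. This proves the first claim.

For the second, let $\mu_0=(\log n/(3\log(1/p)))^2$. A graph with $u<\mu_0$ edges has $v$ non-isolated vertices, where $\sqrt{2u}\le v\le2u\le\sqrt n$. So it has at least $\binom nv\ge n^{\sqrt{u/2}}$ copies. It remains to note that
\[
\frac{\log n}{\sqrt{2u}}=\frac3{\sqrt2}\sqrt{\frac{\mu_0}u}\,\log\frac1p\ \ge\ \log\frac1p+\log\frac{\mu_0}u,
\]
which follows from $\log x\le\frac2e\sqrt x$ and $\log(1/p)\ge\log2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Suppose that the number of edges of $G\sim U(S)$ in some part is at most $a$ with probability at least $1/4$, and at least $b$ with probability at least $1/4$. Suppose also that $U(S)$ is $(\epsilon,\frac18)$-sandwichable by $q$, with $\epsilon\le1/2$. Let $m$ be the sum of $q_e$ over that part. Chebyshev's inequality for $G^\pm$ gives $(1-\epsilon)m\le a+\sqrt{8m}$ and $b\le(1+\epsilon)m+4\sqrt m$. Hence $m\le C(a+1)$ and
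\begin{equation}\label{eq:humps}
b-a\le C(\epsilon a+\sqrt a+1).
\end{equation}

(a) If $n\equiv4\pmod8$, then $N=2p$ with $p$ odd. Take two parts of size $p$, and allow only the profiles $(0,1)$ and $(p,p-1)$. Since $\gcd(p,p-2)=1$, the set is convex. Its optimizer is $(p/2,p/2)$. The two profiles are equally likely, which contradicts~\eqref{eq:humps} with $a=0$ and $b=p$ large.

(b) Let $P_1$ be a smallest part and $p=p_1$. Let $S=\{|m_1-p/2|\ge t\}$, where $t=C'\epsilon p\le p/4$. Then $q^*\equiv1/2$, and the standard lower bound on binomial tails gives $L\le Ct^2/p$. For a large constant $C'$, inequality~\eqref{eq:humps} fails.

(c) Allow the profile $(p/2,\dots,p/2)$, together with all profiles that have $m_1=p/2+1$ and $m_2=p/2+t$. The coordinate $m_1$ takes two consecutive values and each of the two layers is a box, so the set is convex. Its optimizer is the first profile.

Let $R(t)$ be the ratio of the number of graphs in the second layer to the number in the first. For $0\le t\le p/4$, we have $\log R(t)=\Theta(k\log p)-\Theta(t^2/p)$, and consecutive values of $R$ differ by a factor of at most $3$. So some $t=\Theta(\sqrt{pk\log p})$ has $1\le R(t)\le3$. Apply~\eqref{eq:humps} to $P_2$, with $a=p/2$ and $b=a+t$.

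(d) Let $S$ be the set of graphs containing a clique on $t=\lceil3\log_2n\rceil$ vertices. Then $L\le t^2$. All edges have the same marginal $r$ under $U(S)$, and $N\,\kl(r\|\frac12)\le L$, so $r=1/2+o(1)$. A $(\frac1{20},\frac1{20})$-sandwich by $q$ forces $0.95\,q_e\le r+0.05$, and hence $1.05\,q_e\le0.62$ for every $e$. Then $G^+$ contains a $t$-clique with probability at most $n^t(0.62)^{\binom t2}=o(1)$, although $G$ always contains one.
\end{proof}

\end{document}
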